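\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\newcommand{\E}{\mathrm e}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{\bf The Benjamin--Lighthill conjecture for rotational waves\\ with an arbitrary free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-dimensional steady gravity waves with Lipschitz vorticity on water of finite depth. The stream function is supposed to lie between its two boundary values, and the free surface to be connected. No bound on the slope is imposed. Overhanging profiles, stagnation points and closed streamlines are allowed.

Let $r$ be Bernoulli's constant and $s$ the flow force. According to the Benjamin--Lighthill conjecture, (a) every wave is represented by a point of a cuspidal region $\mathcal C_\omega$ of the $(r,s)$-plane, (b) every point of this region represents a wave, and (c) this wave is unique. Kozlov, Kuznetsov and Lokharu proved the conjecture for unidirectional waves of slope at most $M$, in a nearcritical range of $r$ that depends on $M$.

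We remove both of these hypotheses. Moreover, we prove (b) and (c) in a neighbourhood of the whole subcritical boundary of $\mathcal C_\omega$, not only near the cusp. The inequalities for $s$ in (a) are shown to hold for all $r$. Finally, there is no vorticity distribution for which (b) is true throughout $\mathcal C_\omega$.
\end{abstract}

\tableofcontents

\section{Introduction}

A steady wave in a channel with a flat bottom has three invariants: the rate of flow, the total head and the flow force. Benjamin and Lighthill \cite{BL} suggested that these numbers classify the waves. Local methods give such a classification among waves already known to be small. To extend it to all waves, one has to show that the values of the invariants alone force a wave to be small. So far this has been done near the critical flow, under an a priori bound on the slope.

Here we obtain smallness in another way. The flow force controls the velocity on the bottom, and unique continuation carries this information up to the free surface. This requires no assumption about the shape of the surface, and it works near every subcritical stream.

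\subsection{Statement of the Problem}

The variables are scaled so that the rate of flow and the acceleration due to gravity equal one. The vorticity distribution $\omega$ is a Lipschitz function on $[0,1]$, extended by constants when necessary, and $\omega_0$ is an upper bound for $|\omega|$.

The water occupies a domain (an open connected set) $D$ that lies in a strip $0<y<\mathrm{const}$. Its boundary consists of the bottom $\{y=0\}$ and the free surface $\Gamma$, which is a closed connected subset of $\R^2$ lying in $\{y>0\}$. The velocity is $(\psi_y,-\psi_x)$, where
\begin{align}
&\Delta\psi+\omega(\psi)=0\quad\text{in } D, \label{eq}\\
&\psi=0\ \text{ for } y=0,\qquad \psi=1\ \text{ on }\Gamma,\\
&|\nabla\psi|^2+2y=3r\quad\text{on }\Gamma,\label{bern}\\
&0<\psi<1\quad\text{in } D.\label{range}
\end{align}

\begin{definition}\rm
A {\it solution} is a pair $(\psi,D)$ satisfying \eqref{eq}--\eqref{range}, such that $\psi\in C^2(D)$ and $\psi$, $\nabla\psi$ extend continuously to $\bar D$. It is a {\it stream} if $D$ is a strip and $\psi$ depends only on $y$. Any other solution is a {\it wave}.
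\end{definition}

No uniform bounds are assumed. We denote by $\check\eta$ and $\hat\eta$ the infimum and supremum of $y$ on $\Gamma$. A solution is {\it unidirectional} if $\Gamma$ is a graph $y=\eta(x)$ and $\psi_y>0$ in $\bar D$; in that case \eqref{range} is automatic. A {\it Stokes wave} is periodic, symmetric, and has one crest per period. A {\it solitary wave} is symmetric, has one crest, and tends to a stream as $|x|\to\infty$.

\subsection{Background}

The conjecture concerns the region $\mathcal C_\omega$ defined in Section 2.2 and consists of three assertions:

(a) the flow force of each wave lies between the two curves bounding $\mathcal C_\omega$;

(b) each point of $\mathcal C_\omega$ represents a wave;

(c) this wave is unique up to horizontal translation.

For irrotational Stokes waves, (a) is due to Keady and Norbury \cite{KN} and Benjamin \cite{B}. The nearcritical irrotational case was treated by Kozlov and Kuznetsov \cite{KK}. Far from the cusp, the irrotational assertion (c) fails by Plotnikov's theorem \cite{P} (see \cite{K} for related results with vorticity), and (b) fails by a bound of Lokharu \cite{L3}.

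With vorticity, small nearcritical waves were constructed by Groves and Wahl\'en \cite{GW}. Kozlov, Kuznetsov and Lokharu \cite{KKL} proved (a)--(c) for unidirectional waves with $|\eta'|\le M$ and $r\in(r_c,r']$. Here $r_c$ is the critical value, and $r'$ depends on $M$ and on the Lipschitz norm of $\omega$. This does not exclude increasingly steep waves with $r\to r_c$. Later Lokharu \cite{L1} proved (a), together with the cases of equality, for all $r$ for which $\mathcal C_\omega$ is defined. He assumes that the surface is a graph, that the $C^{2,\gamma}$-norms of $\psi$ and $\eta$ are finite, and that $\inf\psi_y>0$. Assertions (b) and (c) are not addressed by his theorem.

We use several ideas from these and related papers. The flow force flux function was introduced by Kozlov, Lokharu and Wheeler \cite{KLW}. The one-parameter family of such functions, the function $K$ below (up to normalisation) and the application of Hopf's lemma on the bottom are due to Lokharu \cite{L1,L2}. The comparison with streams follows \cite{KKL0}. We rewrite these tools in physical variables, where unidirectionality is not needed. Section 6 is a Lipschitz version of the centre manifold reduction (cf.\ \cite{Mi,GW}), based on the spectral splitting used in \cite{KKL}. The main new step is Section 5.

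\section{Main Results}

\subsection{Stream Solutions}

Put $\Omega(p)=\int_0^p\omega$ and $\lambda_0=(2\max_{[0,1]}\Omega)^{1/2}$. For $\lambda>\lambda_0$ let
\[
U(p;\lambda)=\sqrt{\lambda^2-2\Omega(p)},\qquad H(p;\lambda)=\int_0^p\frac{\D\tau}{U(\tau;\lambda)},\qquad d(\lambda)=H(1;\lambda).
\]
The inverse $u(y)$ of $H$ satisfies $u''+\omega(u)=0$, $u(0)=0$, $u'(0)=\lambda$. It is a stream of depth $d(\lambda)$ with Bernoulli's constant
\[
\mathcal R(\lambda)=[\lambda^2-2\Omega(1)+2d(\lambda)]/3 .
\]
Let $d_0,r_0\in(0,\infty]$ be the limits of $d$ and $\mathcal R$ as $\lambda\to\lambda_0$. All streams are obtained in this way, with $\lambda=\lambda_0$ admitted when $d_0<\infty$.

The function $\mathcal R$ is strictly convex in $\lambda^2$. Its minimum $r_c$ is attained at the point $\lambda_c$ where $\int_0^1U^{-3}\D p=1$. Since
\[
\int_0^{1/2}(\lambda^2-\lambda_0^2+2\omega_0\tau)^{-3/2}\D\tau\le\int_0^1U^{-3}\D p\le(\lambda^2-\lambda_0^2)^{-3/2},
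\]
there is $\delta_0=\delta_0(\omega_0)>0$ such that
\begin{equation}\label{gap}
2\delta_0\le\lambda_c^2-\lambda_0^2\le1 .
\end{equation}
For $r\in(r_c,r_0)$ the equation $\mathcal R(\lambda)=r$ has two roots $\lambda_+<\lambda_c<\lambda_-$, which give the subcritical and the supercritical stream. For $r\ge r_0$ the root $\lambda_-$ persists, and we put $\lambda_+=\lambda_0$.

If $\omega$ vanishes at a maximum point of $\Omega$, then $d_0=\infty$. Hence, as in \cite{KKL}, there are three types of distributions:
\begin{itemize}
\item[(i)] $d_0=r_0=\infty$;
\item[(ii)] $d_0<\infty$, $\lambda_0=0$, $\omega(0)<0$, and $\Omega<0$ on $(0,1]$;
\item[(iii)] $d_0<\infty$, $\lambda_0^2=2\Omega(1)$, $\omega(1)>0$, and $\Omega<\Omega(1)$ on $(0,1)$. Here $d_0=3r_0/2$.
\end{itemize}

\subsection{Flow Force and the Region $\mathcal C_\omega$}

The flow force $s$ is given by
\begin{equation}\label{s}
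3s=\int_{\{y:\,(x,y)\in D\}}\big[\psi_y^2-\psi_x^2+3r-2y+2\Omega(1)-2\Omega(\psi)\big]\D y .
\end{equation}
By Lemma \ref{mom}, the integral has the same value for almost all $x$. For graphs this is the usual definition. For fixed $r$ and $\lambda\ge\lambda_0$ put
\[
Y(\lambda)=\tfrac12\big[3r-\lambda^2+2\Omega(1)\big],\qquad K(\lambda)=Y(\lambda)^2+2\int_0^1U(p;\lambda)\D p .
\]
Then
\begin{equation}\label{dK}
\frac{\mathrm dK}{\mathrm d(\lambda^2)}=d(\lambda)-Y(\lambda)=\tfrac32\,[\mathcal R(\lambda)-r].
\end{equation}
Thus $K$ increases on $[\lambda_0,\lambda_+]$ and strictly decreases on $[\lambda_+,\lambda_-]$. We set
\[
d_\pm(r)=Y(\lambda_\pm),\qquad s_\pm(r)=K(\lambda_\pm)/3 .
\]
For $r<r_0$ these are the depths and flow forces of the two streams. The cuspidal region is
\[
\mathcal C_\omega=\{(r,s):\ r_c<r<r_0,\ \ s_-(r)\le s<s_+(r)\}.
\]

We shall need the estimate
\begin{equation}\label{cubic}
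K(\lambda_+)-K(\lambda)\ge c(\omega_0)\min\{1,|\lambda^2-\lambda_+^2|^3\},\qquad \lambda\in[\lambda_0,\lambda_-],\quad r_c<r<r_0 .
\end{equation}
To prove it, denote \eqref{dK} by $G(t)$, where $t=\lambda^2$ and $t_\pm=\lambda_\pm^2$. For $t\le\lambda_c^2+1$ we have $G''=\frac34\int_0^1U^{-5}\D p\ge2c(\omega_0)$. Hence $G(\tau)\ge c(\tau-t_+)^2$ for $\tau<t_+$. Also $G(\tau)\le-c(\tau-t_+)(t-\tau)$ for $t_+\le\tau\le t\le\min\{t_-,t_++1\}$. Integration gives \eqref{cubic}.

\subsection{Formulations}

The first theorem is the classification obtained in \cite{KKL}, now for all waves.

\begin{theorem}\label{T1}
There is $\varepsilon_0>0$, depending only on $\omega_0$, such that $r_c+\varepsilon_0<r_0$ and the following holds for $r\in(r_c,r_c+\varepsilon_0]$. The flow force maps the set of all waves with Bernoulli's constant $r$, taken up to horizontal translation, bijectively onto $[s_-(r),s_+(r))$. All these waves are unidirectional. The one with $s=s_-(r)$ is a solitary wave, and the others are Stokes waves. They are also parametrised by the height of the crest, which runs from $d_+(r)$ (excluded) to that of the solitary wave.
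\end{theorem}

It follows from the next two theorems, in which $r$ need not be nearcritical.

\begin{theorem}\label{T2}
Every wave satisfies
\[
r>r_c,\qquad d_-(r)\le\check\eta\le d_+(r)\le\hat\eta,\qquad s_-(r)\le s<s_+(r).
\]
\end{theorem}

\begin{theorem}\label{T3}
For every $\delta>0$ there is $\varepsilon=\varepsilon(\omega_0,\delta)>0$ with the following property. Let $(r,s)\in\mathcal C_\omega$ satisfy $\lambda_+(r)^2-\lambda_0^2\ge\delta$ and $s\ge s_+(r)-\varepsilon$. Then:
\begin{itemize}
\item[\rm(I)] Up to horizontal translation, exactly one wave has the invariants $(r,s)$.
\item[\rm(II)] This wave is unidirectional. It is a Stokes wave if $s>s_-(r)$, and a solitary wave of elevation if $s=s_-(r)$.
\item[\rm(III)] For fixed $r$, the height of its crest is a continuous, strictly decreasing function of $s$, which tends to $d_+(r)$ as $s\to s_+(r)$.
\end{itemize}
\end{theorem}

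For any $R<r_0$, a single $\delta$ serves all $r\in(r_c,R]$. So (b) and (c) hold in a neighbourhood of the entire arc $s=s_+(r)$, $r_c\le r<r_0$. This neighbourhood can never be replaced by the whole region.

\begin{theorem}\label{T4}
For every Lipschitz $\omega$, some interior point of $\mathcal C_\omega$ represents no wave.
\end{theorem}

Condition \eqref{range} cannot be dropped from the bound $s\le s_+(r)$, even near the cusp. Take $\omega(p)=k^2\min\{p,0\}$ on $\R$ and $\ell=\pi/k$. Let $\psi=-k^{-1}\sin ky$ for $0\le y\le\ell$, and $\psi=y-\ell$ for $\ell\le y\le\ell+1$. This shear flow satisfies \eqref{eq}--\eqref{bern} with $r=1+2\ell/3$ and $s=1+\ell+\ell^2/3$. On the other hand, $s_+'=d_+$ gives $s_+(r)=1+2\ell/3+o(\ell)$, so $s>s_+(r)$ for large $k$. The reflected flow $1-\psi(1+\ell-y)$ is a similar example in which $\psi$ exceeds one.

We do not determine the exact set of points that represent waves. The constants $\varepsilon_0$ and $\varepsilon$ come from a compactness argument and are not explicit.

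\section{Properties of Solutions}

We write
\[
y_*=3r/2,\qquad q(y)=\sqrt{3r-2y},\qquad b(x)=\psi_y(x,0)\ge0 ,
\]
and $B_\rho(Z)$ is the open disc of radius $\rho$ centred at $Z$. We extend $\psi$ by one to the rest of the upper half-plane. Clearly $D\subset\{y<\hat\eta\}$, $\hat\eta\le y_*$, and every vertical line meets $\Gamma$.

{\it Below the level $y_*$, the set $\Gamma$ is locally a $C^1$ curve with $D$ on one side, and its outer normal is $n=\nabla\psi/q$.} Indeed, let $Z$ be such a point of $\Gamma$, and take a cone of half-aperture less than $\pi/2$ about $-\nabla\psi(Z)\ne0$. In $D$ near $Z$, the function $\psi$ decreases along all directions of the cone. So a short segment that starts in $D$ in such a direction cannot reach $\Gamma$. Hence $D$ is locally a Lipschitz subgraph, with Lipschitz constant tending to zero as the neighbourhood shrinks. The claim follows.

We use Carleman's unique continuation theorem: if $f\in W^{2,2}_{loc}$ satisfies $|\Delta f|\le C(|f|+|\nabla f|)$ in a planar domain and vanishes on an open set, then $f\equiv0$. After extension by zero, it applies to functions with zero Cauchy data on a line. Comparing $\psi$ with a solution of $u''+\omega(u)=0$, we see that a solution with constant $b$ or with flat $\Gamma$ is a stream. Thus
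\begin{equation}\label{nonconst}
\text{for a wave, $b$ is not constant and $\check\eta<\hat\eta\le y_*$.}
\end{equation}

\subsection{Bound for the Velocity}

\begin{lemma}\label{lip}
If $r\le R$, then $|\nabla\psi|\le L=L(\omega_0,R)$ in $D$. In particular, $\check\eta\ge1/L$.
\end{lemma}

\begin{proof}
This is the usual argument for Bernoulli problems. Extend $\psi$ oddly across the bottom. Given $Z\in D$, let $Z_1$ be a nearest point of $\Gamma$, and let $\rho=|Z-Z_1|\le y_*$. In $B_\rho(Z)$ the function $v=1-\psi$ is positive and $|\Delta v|\le\omega_0$. Write $v=v_1+v_2$, where $v_1\ge0$ is harmonic, $v_2=0$ on the circle, and $|\nabla v_2|\le C\omega_0\rho$.

Consider the point of the segment $ZZ_1$ at distance $t$ from $Z_1$. There $v_1\ge t\,v_1(Z)/(2\rho)$ by Harnack's inequality, while $v\le(\sqrt{3r}+o(1))t$ by \eqref{bern}. Hence $v_1(Z)\le2\rho(\sqrt{3r}+C\omega_0\rho)$. It remains to use $|\nabla v_1(Z)|\le2v_1(Z)/\rho$.
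\end{proof}

\subsection{Integral Identities}

\begin{lemma}\label{mom}
The integral \eqref{s} has the same value for almost all $x$. There is a Lipschitz function $F$, equal to $0$ on the bottom and to $3s$ on $\Gamma$, such that in $D$
\[
F_x=2\psi_x\psi_y,\qquad F_y=\psi_y^2-\psi_x^2+3r-2y+2\Omega(1)-2\Omega(\psi).
\]
Moreover, for $\vartheta(x)=\E^{-\beta|x|}$ with $\beta>0$,
\begin{equation}\label{weight}
\int_D(\vartheta+\psi_x\psi_y\vartheta')\D x\D y=\frac12\int_\R\big[3r-b^2+2\Omega(1)\big]\vartheta\D x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf v=(\psi_y,-\psi_x)$, and let $P=\frac12(q^2-|\nabla\psi|^2)+\Omega(1)-\Omega(\psi)$ be the pressure. Put $T=PI+\mathbf v\otimes\mathbf v$ in $D$ and $T=0$ elsewhere. By \eqref{eq}, $\operatorname{div}T=(0,-1)$ in $D$. On $\Gamma\cap\{y<y_*\}$ we have $Tn=0$. Finally, $T\to0$ locally uniformly as $y\to y_*$, because $\nabla\psi=0$ and $\psi=1$ on $\bar D\cap\{y=y_*\}$. Therefore $\operatorname{div}T=(0,-\chi_D)$ in $\{y>0\}$ in the sense of distributions.

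Testing the second component with $\vartheta$ gives \eqref{weight}. The first component gives a Lipschitz function $F$ on $\{y\ge0\}$ with $\nabla F=2(-T_{12},T_{11})$ and $F(x,0)=0$. It is constant on $\{y\ge y_*\}$, and this constant equals \eqref{s} for almost all $x$. It is also constant on each of the countably many arcs of $\Gamma\cap\{y<y_*\}$. So $F(\Gamma)$ is countable and connected, that is, a single number. Since $F$ is locally constant outside $\bar D$, descending along a vertical line shows that this number is $3s$.
\end{proof}

Identity \eqref{weight} says that the pressure on the bottom supports the weight of the water. The next lemma is a nondegeneracy estimate based on connectedness, in the spirit of \cite{JK}.

\begin{lemma}\label{len}
Let $Z=(x_1,y_1)\in\Gamma$ and $B_{2\rho}(Z)\subset\{0<y<y_*\}$. Then, with an absolute constant $C$,
\[
\rho\,q(y_1+\rho)\le C\sup_{B_{2\rho}(Z)}(1-\psi)+\omega_0\,|D\cap B_{2\rho}(Z)| .
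\]
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(B_{2\rho}(Z))$ with $0\le\varphi\le1$, $\varphi=1$ on $B_\rho(Z)$, and $|\Delta\varphi|\le C\rho^{-2}$. Green's formula gives
\[
\int_\Gamma q\varphi\D l=\int_D[(1-\psi)\Delta\varphi-\omega(\psi)\varphi]\D x\D y .
\]
Being connected and unbounded, $\Gamma$ meets every circle centred at $Z$. So its length in $B_\rho(Z)$ is at least $\rho$.
\end{proof}

\subsection{A Maximum Principle}

\begin{lemma}\label{mp}
Let $f\in C^2(D)$, with $f$ and $\nabla f$ bounded and continuous on $\bar D$. Suppose that $\Delta f\le A|\nabla f|$ in $D$ for a constant $A\ge0$, that $f=0$ on the bottom, and that $f=g(y)$ on $\Gamma$, where $g\in C^1$.
\begin{itemize}
\item[\rm(a)] If $g\ge0$ on $[\check\eta,\hat\eta]$, then $f\ge0$.
\item[\rm(b)] Let $g'\ne0$ on $[\check\eta,\hat\eta]$, and let $e$ be the end-point at which $g$ is least. If $g(e)<0$ and $e<y_*$, then there are $Z_k\in\Gamma$ such that $\nabla\psi(Z_k)\to(0,q(e))$ and $\limsup f_y(Z_k)<0$.
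\end{itemize}
\end{lemma}

\begin{proof}
For $0<\tau<\epsilon\E^{-(A+1)y_*}$, the function
\[
\tilde f=f-\epsilon\E^{-(A+1)y}+\tau\sqrt{1+x^2}
\]
attains its minimum over $\bar D$ at some point $Z_\tau$. At an interior critical point we have $\Delta\tilde f\le(A+1)(\tau-\epsilon\E^{-(A+1)y})<0$. Hence $Z_\tau\in\partial D$. Letting $\tau\to0$ and then $\epsilon\to0$, we obtain (a).

For (b), fix $\epsilon<-g(e)$ so small that the derivative of $g_\epsilon=g-\epsilon\E^{-(A+1)y}$ has the same strict sign as $g'$ on $[\check\eta,\hat\eta]$. On the bottom $\tilde f\ge-\epsilon>g_\epsilon(e)$. So for small $\tau$ the point $Z_\tau$ lies on $\Gamma$ and minimises $g_\epsilon(y)+\tau\sqrt{1+x^2}$ there. Its height tends to $e$ as $\tau\to0$, and the slope of $\Gamma$ at $Z_\tau$ is $O(\tau)$.

If $g'>0$, the open vertical segment below $Z_\tau$ misses $\Gamma$, and so lies in $D$. If $g'<0$, the open vertical ray above $Z_\tau$ misses $\Gamma$, and so lies outside $D$. In both cases $n(Z_\tau)\to(0,1)$. Now $\partial_n\tilde f(Z_\tau)\le0$ yields $\limsup f_y(Z_\tau)\le-\epsilon(A+1)\E^{-(A+1)e}$.
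\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Two Comparison Functions}

For $\lambda>\lambda_0$ put
\[
W_\lambda=y-H(\psi;\lambda),\qquad \Phi_\lambda=F-2Y(\lambda)y+y^2-2\int_0^\psi U(p;\lambda)\D p .
\]
Both functions vanish on the bottom, and
\begin{equation}\label{top}
W_\lambda=y-d(\lambda),\qquad \Phi_\lambda=3s-K(\lambda)+[y-Y(\lambda)]^2\qquad\text{on }\Gamma .
\end{equation}
Let $U$ and $U'=-\omega/U$ be evaluated at $p=\psi$, and let $a=\psi_y-U$. Then
\begin{equation}\label{grad}
\nabla W_\lambda=-(\psi_x,a)/U,\qquad\nabla\Phi_\lambda=(2a\psi_x,\ a^2-\psi_x^2).
\end{equation}
We have $a_x-\psi_{xy}=-U'\psi_x$ and, by \eqref{eq}, $a_y+\psi_{xx}=-U'a$. Hence
\begin{equation}\label{lapl}
\Delta W_\lambda=\frac{U'}{U^2}\big(|\nabla\psi|^2-U^2\big),\qquad
\Delta\Phi_\lambda=-2U'(a^2+\psi_x^2)=-2U'|\nabla\Phi_\lambda| .
\end{equation}
By Lemma \ref{lip}, $|\Delta W_\lambda|\le A|\nabla W_\lambda|$. So Lemma \ref{mp} applies to $\pm W_\lambda$ and to $\Phi_\lambda$.

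\subsection{Bounds for the Free Surface}

Consider a wave. Lemma \ref{mp}(b) for $\pm W_\lambda$ and the equality $U(1;\lambda)=q(Y(\lambda))$ give, for all $\lambda>\lambda_0$,
\begin{equation}\label{impl}
\check\eta<d(\lambda)\ \Longrightarrow\ \check\eta<Y(\lambda),\qquad\quad
\hat\eta>d(\lambda)\ \Longrightarrow\ \hat\eta>Y(\lambda).
\end{equation}
(The second implication is trivial when $\hat\eta=y_*$.)

We claim that $\check\eta<Y(\lambda_0)$. If $\check\eta<d_0$, this follows from \eqref{impl}. For type (iii) it follows from \eqref{nonconst}, since $Y(\lambda_0)=y_*$. For type (ii), the inequality $\check\eta\ge d_0$ would give $W_\lambda\ge0$, and hence $b\le\lambda$, for all $\lambda>0$. This contradicts \eqref{nonconst}.

Thus $\check\eta=Y(\check\lambda)$ for some $\check\lambda>\lambda_0$. By \eqref{impl}, $d(\check\lambda)\le Y(\check\lambda)$, that is, $\mathcal R(\check\lambda)\le r$. Therefore $r\ge r_c$, $\check\lambda\in[\lambda_+,\lambda_-]$ and $d_-\le\check\eta\le d_+$, where $\lambda_\pm=\lambda_c$ if $r=r_c$. If $\hat\eta<d_+$, then $\hat\eta=Y(\lambda)>d(\lambda)$ for some $\lambda\in(\lambda_+,\lambda_-)$, contrary to \eqref{impl}. Lemma \ref{mp}(a) also gives
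\begin{equation}\label{above}
W_{\lambda_-}\ge0\ \text{ in } D,\qquad\text{and so}\quad b\le\lambda_- .
\end{equation}

\subsection{Bounds for the Flow Force}

For $\lambda>\check\lambda$, the boundary value \eqref{top} of $\Phi_\lambda$ has positive derivative on $[\check\eta,\hat\eta]$. Since $\partial_y\Phi_\lambda\ge-\psi_x^2$, the conclusion of Lemma \ref{mp}(b) is impossible. So this boundary value is non-negative at $y=\check\eta$. Letting $\lambda\to\check\lambda$, we get
\begin{equation}\label{lower}
3s\ge K(\check\lambda)\ge3s_-(r).
\end{equation}

Next, $b\ge\lambda_0$. This is clear if $\lambda_0=0$. For type (i), choose $\lambda$ with $d(\lambda)\ge\hat\eta$; then $W_\lambda\le0$, and so $b\ge\lambda$. For type (iii) with $\lambda_0>0$, let $\tilde\omega=\chi\omega$, where $0\le\chi\le1$ is Lipschitz, $\chi=1$ on $[0,1-\tau]$ and $\chi(1)=0$. For small $\tau$ we have $\tilde\omega\le\omega$, and the primitive of $\tilde\omega$ is largest at $p=1$. So $\tilde\omega$ is of type (i). The function $f=\tilde H(\psi;\lambda)-y$ built from $\tilde\omega$ satisfies
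\[
\Delta f=\frac{\tilde\omega-\omega}{\tilde U}+\frac{\tilde\omega}{\tilde U^3}\big(|\nabla\psi|^2-\tilde U^2\big)\le A|\nabla f| .
\]
The preceding argument gives $b^2\ge2\Omega(1-\tau)$, and we let $\tau\to0$.

Now take any $x_0$ with $\lambda:=b(x_0)>\lambda_0$; such points exist by \eqref{nonconst}. By \eqref{grad}, $\nabla\Phi_\lambda(x_0,0)=0$. If $3s\ge K(\lambda)$, then $\Phi_\lambda\ge0$ by Lemma \ref{mp}(a). Hopf's lemma at $(x_0,0)$ then gives $\Phi_\lambda\equiv0$, so $b\equiv\lambda$, which is impossible. Hence $3s<K(b(x_0))\le3s_+(r)$, the last inequality following from \eqref{above}. Together with \eqref{lower} this excludes $r=r_c$, and Theorem \ref{T2} is proved.

The range of $b$ is a nondegenerate interval, so $K(b(x))\ge3s$ for all $x$ by continuity. In view of \eqref{cubic}, every wave with $r<r_0$ satisfies
\begin{equation}\label{bottom}
\min\{1,|b(x)^2-\lambda_+^2|^3\}\le C(\omega_0)\,[s_+(r)-s]\qquad\text{for all }x\in\R .
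\end{equation}

\section{Waves with Nearly Maximal Flow Force}

We use the following case of De Silva's theorem \cite[Theorem 1.1]{DS}; the uniform bound is provided by the iteration that proves it. {\it There are absolute constants $\bar\epsilon,\alpha>0$ with the following property. Let $v\ge0$ be a viscosity solution in $B_1$ of $\Delta v=f$ in $\{v>0\}$, $|\nabla v|=g$ on $\partial\{v>0\}$. Suppose that $0\in\partial\{v>0\}$, $f$ is continuous, $|f|\le\bar\epsilon$, $g(0)=1$, $|\nabla g|\le\bar\epsilon$, and
\[
(-y-\bar\epsilon)^+\le v\le(-y+\bar\epsilon)^+\quad\text{in }B_1 .
\]
Then in $B_{1/2}$ the set $\partial\{v>0\}$ is a graph over the $x$-axis, with $C^{1,\alpha}$-norm bounded by an absolute constant.} A classical solution that is $C^1$ up to a $C^1$ free boundary is a viscosity solution.

\begin{proposition}\label{small}
Let $(\psi_k,D_k)$ be waves with vorticities $|\omega_k|\le\omega_0$ and invariants $(r_k,s_k)\in\mathcal C_{\omega_k}$, such that $s_+(r_k)-s_k\to0$. Let $(u_k,d_k)$ be the subcritical streams, and $\lambda_k=\lambda_+(r_k)$. Assume that either
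\begin{itemize}
\item[\rm(A)] $\lambda_k^2-\lambda_0(\omega_k)^2\ge\delta>0$ for all $k$, or
\item[\rm(B)] $\omega_k=\omega$ is fixed and of type {\rm(ii)}, and $r_k\to r_0$.
\end{itemize}
Then for large $k$ the free surface is a graph $y=\eta_k(x)$, and for some $\alpha>0$
\[
\|\eta_k-d_k\|_{C^{1,\alpha}(\R)}+\|\psi_k-u_k\|_{C^{1,\alpha}(\bar D_k)}\to0 .
\]
Here $u_k$ is continued beyond $d_k$ as a solution of its differential equation.
\end{proposition}

\begin{proof}
It suffices to show the following. From any subsequence, translated horizontally in any way, one can extract a further subsequence for which the conclusion holds in the rectangle $|x|<1$, $0<y<(d_k+3r_k/2)/2$. Indeed, for large $k$ the local graphs then join into a complete one. The region under it is a component of $D_k$, and hence is all of $D_k$.

The numbers $d_k$ and $r_k$ are bounded. By Lemma \ref{lip} we may assume that $r_k\to r$, $d_k\to d$, $u_k\to u$ in $C^1_{loc}$, and $\psi_k\to\psi$ locally uniformly in $\{y\ge0\}$. Here $|u''|\le\omega_0$, $u<1$ on $[0,d)$, $u(d)=1$ and $u'(d)=q(d)>0$. By \eqref{bottom}, $b_k^2-\lambda_k^2\to0$ uniformly on $\R$.

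{\it Step 1: $\psi=u$ for $0<y<d$.} Let $D'$ be the component of $\{y>0,\ \psi<1\}$ that contains the strip $0<y<1/L$. Its compact subsets lie in $D_k$ for large $k$. Since $|\Delta\psi_k|\le\omega_0$, the convergence is locally $C^1$ in $D'$, up to the bottom.

In case (A), $U_k=U(\cdot\,;\lambda_k)$ is bounded, uniformly Lipschitz and at least $\sqrt\delta$. The functions $H_k$ converge in $C^1$ to $H=u^{-1}$. By \eqref{lapl}, $W_k=y-H_k(\psi_k)$ satisfies $|\Delta W_k|\le A|\nabla W_k|$ with $A$ independent of $k$. The limit $W=y-H(\psi)$ satisfies the same inequality in $D'$, and has zero Cauchy data on the bottom. So $W\equiv0$ in $D'$. In case (B), we apply unique continuation to $\psi-u$, using that $\omega$ is Lipschitz.

In both cases $\psi=u$ in $D'$ and $D'\subset\{y<d\}$. The boundary of $D'$ in $\{y>0\}$ lies in $\{\psi=1\}$, and hence on the line $y=d$. So $D'$ is the whole strip.

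{\it Step 2: the water above $y=d$ disappears.} Apply \eqref{weight} to $\psi_k$ with $\beta=L^{-2}$. The right-hand side tends to $d\int\vartheta$, because $Y(\lambda_k)=d_k$. By Step 1 and dominated convergence, the part of the left-hand side over $\{y<d\}$ has the same limit. Since $|\psi_{k,x}\psi_{k,y}|\le L^2/2$, the integrand is at least $\vartheta/2$. Hence
\begin{equation}\label{area}
\int_{D_k\cap\{y>d\}}\vartheta\D x\D y\to0 .
\end{equation}
In particular, $\psi=1$ for $y\ge d$.

{\it Step 3: the surface is flat.} By Step 1, points of $\Gamma_k$ cannot accumulate at a point with $y<d$. Nor can they accumulate at a point with $d<y<y_*$. Indeed, for a small fixed $\rho$ the right-hand side in Lemma \ref{len} would tend to zero by Step 2, and the left-hand side would not. Thus, for any $\tau>0$ and large $k$, the rectangle $|x|<3$, $d+\tau<y<y_*-\tau$ misses $\Gamma_k$. By \eqref{area} it lies outside $D_k$.

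{\it Step 4: regularity.} For $|x_0|\le2$, Step 3 provides points $Z_k=(x_0,y_k)\in\Gamma_k$ with $y_k\to d$. On $B_1$ consider
\[
v_k(Z)=\frac{1-\psi_k(Z_k+\rho Z)}{\rho\sqrt{3r_k-2y_k}} .
\]
It solves a problem of De Silva's form with $|f|+|\nabla g|\le C\rho$. Moreover, $|v_k-(-y)^+|\le C\rho+o(1)$, and $v_k=0$ for $y\ge o(1)$. So her theorem applies for a small fixed $\rho$ and large $k$.

Using finitely many $x_0$, we find that the part of $\Gamma_k$ near $\{|x|\le2,\ y=d\}$ is a graph, bounded in $C^{1,\alpha}$ uniformly in $k$. The estimates in \cite[Section 8.11]{GT} then bound $\psi_k$ in $C^{1,\alpha}$ under this graph for $|x|\le1$. Since $\eta_k-d_k$ and $\psi_k-u_k$ tend to zero uniformly there, interpolation gives the assertion with a smaller $\alpha$.
\end{proof}

\section{Reformulation of the Problem for Small Waves}

In Sections 6 and 7, $r\in(r_c,r_0)$ and $\lambda_+^2-\lambda_0^2\ge\delta$. The functions $U$ and $H$ correspond to $\lambda_+$, and $H_-=H(\cdot\,;\lambda_-)$. All constants depend only on $\omega_0$ and $\delta$. Note that $c\le U\le C$ and $|U'|\le C$.

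\subsection{Partial Hodograph Transform}

For a unidirectional solution, write $y=h(x,p)$, where $p=\psi$, and put $w=h-H$ and $f=h_x/h_p$. Then $\psi_x=-f$ and $\psi_y=1/h_p$. In $S=\R\times(0,1)$ the problem becomes
\begin{equation}\label{hod}
\operatorname{div}\A(p,\nabla w)=0,\qquad \A_2=w\ \text{ for }p=1,\qquad w=0\ \text{ for }p=0,
\end{equation}
where
\[
\A=\big(f,\ \tfrac12(U^2-f^2-h_p^{-2})\big)=(Uw_x,\,U^3w_p)+N(p,\nabla w).
\]
Conversely, a solution $w\in C^{1,\alpha}(\bar S)\cap W^{2,2}_{loc}$ of \eqref{hod} with small gradient gives a unidirectional solution of \eqref{eq}--\eqref{range}. The term $N$ is smooth in $\nabla w$ and quadratically small. Its second component is
\begin{equation}\label{N2}
N_2=-\tfrac12U^2w_x^2-\tfrac32U^4w_p^2+O(|\nabla w|^3).
\end{equation}
Integrating $\partial_y\Phi_{\lambda_+}$ along a vertical line, we obtain from \eqref{top} and \eqref{grad}
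\begin{equation}\label{energy}
\mathcal E(w,f):=\int_0^1\Big(\frac{U^2w_p^2}{h_p}-f^2h_p\Big)\D p-w(x,1)^2=3[s-s_+(r)] .
\end{equation}

\subsection{Spectral Splitting}

Consider the form $Q(v)=\int_0^1U^3v'^2\D p-v(1)^2$ on $\{v\in H^1(0,1):v(0)=0\}$, relative to $\int_0^1Uv^2\D p$. Let $\mu$ be its least eigenvalue, and $\phi\ge0$ the normalised eigenfunction. Then
\begin{equation}\label{SL}
-C\le\mu<0,\qquad c\le\phi'\le C,\qquad Q(v)\ge c\|v\|_{H^1}^2\ \text{ if }\int_0^1Uv\phi\D p=0 .
\end{equation}
Indeed, the trace inequality gives $Q(v)\ge c\|v\|^2_{H^1}-C\int Uv^2$, so $\mu\ge-C$. For $v=\int_0^pU^{-3}$ we have $Q(v)=v(1)-v(1)^2<0$, because $\lambda_+<\lambda_c$. By the max--min principle, the second eigenvalue is at least the first eigenvalue under the constraint $v(1)=0$, which is at least $c$. This gives the last inequality. Finally, $(U^3\phi')'=-\mu U\phi\ge0$ and Gronwall's inequality give $c\phi'(0)\le\phi'\le C\phi'(0)$, and the normalisation bounds $\phi'(0)$ from both sides.

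Replace $N$ in \eqref{hod} by a given field $G(x,p)$. Write $w=\xi(x)\phi+\tilde w$, where
\[
\xi=\int_0^1Uw\phi\D p,\qquad\text{and put}\quad\zeta=\int_0^1\A_1\phi\D p .
\]
The weak form of the problem splits into the system
\begin{equation}\label{ode}
\xi'=\zeta-\int_0^1G_1\phi\D p,\qquad\zeta'=\mu\xi+\int_0^1G_2\phi'\D p
\end{equation}
and a problem for $\tilde w$, whose bilinear form is coercive on $H^1(S)$ by \eqref{SL}.

Let $L^2_\theta$ and $H^1_\theta$ be the spaces on $S$ with the measure $\E^{-2\theta|x|}\D x\D p$. Conjugation by $\E^{\theta|x|}$ preserves orthogonality to $U\phi$ and changes the form by $O(\theta)$. We fix $\theta>0$ so small that the form remains coercive, and apply the Lax--Milgram lemma. The fundamental matrix of \eqref{ode} is bounded by $C(1+|x|)$, so Duhamel's formula defines a bounded operator in the weighted norm.

Consequently, for $z\in\R^2$ and $G\in L^2_\theta$ there is a unique solution $w\in H^1_\theta$ with $(\xi,\zeta)(0)=z$. It has the form
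\[
w=\Lambda z+\mathcal TG,\qquad\|\Lambda\|+\|\mathcal T\|\le C .
\]
For $z=(\xi,\zeta)$, we have $\Lambda z=\xi\phi$ and $\partial_x\Lambda z=\zeta\phi$ at $x=0$.

\subsection{Reduction to a Planar System}

Replace $N$ by $N^\kappa=\chi(|\nabla w|/\kappa)N$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Lipschitz constant in $\nabla w$ is at most $C\kappa$. The small number $\kappa$ will be fixed depending on $\omega_0$ and $\delta$; the constants $c$, $C$ in this section do not depend on it.

By the contraction principle, $w=\Lambda z+\mathcal TN^\kappa(p,\nabla w)$ has a unique solution $w_z\in H^1_\theta$. We have $w_0=0$ and
\begin{equation}\label{H1}
\|w_z-w_{\tilde z}-\Lambda(z-\tilde z)\|_{H^1_\theta}\le C\kappa|z-\tilde z| .
\end{equation}
Let $z(x)=(\xi(x),\zeta(x))$ be the coordinates of $w_z$. By uniqueness,
\begin{equation}\label{sym}
w_z(x+\cdot\,,\cdot)=w_{z(x)},\qquad w_{(\xi,-\zeta)}(x,p)=w_{(\xi,\zeta)}(-x,p).
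\end{equation}
Put $S_j=[-j,j]\times[0,1]$.

\begin{lemma}\label{cone}
There are $\alpha>0$ and $\rho=c\kappa$ such that for $|z|,|\tilde z|\le\rho$
\begin{equation}\label{C1}
\|w_z\|_{C^{1,\alpha}(S_3)}\le C|z|\le\kappa,\qquad
\|w_z-w_{\tilde z}-\Lambda(z-\tilde z)\|_{C^1(S_1)}\le C\kappa|z-\tilde z| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\A^\kappa$ be the truncated field. Its Jacobian $A$ with respect to $\nabla w$ is bounded and uniformly positive definite. Difference quotients show that $v=\partial_xw_z$ has $H^1(S_5)$-norm at most $C|z|$. It satisfies
\[
\int_SA\nabla v\cdot\nabla\varphi\D x\D p=\int_Sv(x,1)\,\varphi_p\D x\D p
\]
for test functions $\varphi$ vanishing at $p=0$. Reflect oddly in $p=0$ and evenly in $p=1$. Meyers' higher integrability estimate \cite{Me} then gives $\|v\|_{W^{1,m}(S_4)}\le C|z|$ for some $m>2$.

The same bound holds for $\A^\kappa_2$, because $\partial_x\A^\kappa=A\nabla v$ and $\partial_p\A_2^\kappa=-\partial_x\A_1^\kappa$. So $v$ and $\A_2^\kappa$ are $O(|z|)$ in $C^\alpha$, where $\alpha=1-2/m$. We have $\partial\A_2^\kappa/\partial w_p\ge c$, and the explicit derivative of $\A^\kappa$ in $p$ is $O(|\nabla w|)$. Solving for $w_p$ gives the first estimate, and also $w_z\in W^{2,m}_{loc}$.

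Thus the truncation is inactive in $S_3$. There $v=w_z-w_{\tilde z}$ solves the linear problem with $G=A_1\nabla v$, where $\|A_1\|_{C^\alpha(S_3)}\le C\kappa$. Schauder estimates for equations in divergence form give $\|v\|_{C^{1,\alpha}(S_2)}\le C|z-\tilde z|$. Applying them to $v-\Lambda(z-\tilde z)$ and using \eqref{H1}, we obtain the second estimate.
\end{proof}

In the disc $|z|<\rho$, relations \eqref{ode} and \eqref{sym} give an autonomous system $z'=X(z)$ with Lipschitz $X$. It is reversible under $\zeta\mapsto-\zeta$. Apply \eqref{C1} with $\tilde z=(\xi,-\zeta)$ and use \eqref{sym}. This gives $\partial_xw_z(0,p)=\zeta[\phi(p)+O(\kappa)]$. Hence, for small $\kappa$ and $\zeta\ne0$,
\begin{equation}\label{sign}
\tfrac12\le X_1(z)/\zeta\le2,\qquad \partial_xw_z(0,1)/\zeta>0 .
\end{equation}
Put $\gamma(\xi)=X_2(\xi,0)$. By \eqref{N2}, \eqref{SL}, \eqref{C1} and the inequality $\xi^2\le C\int_0^1w_p^2\D p$,
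\begin{equation}\label{gamma}
\mu\xi-C_1\xi^2\le\gamma(\xi)\le\mu\xi-c_1\xi^2 .
\end{equation}

Let $M(z)$ be the pair $(w,f)$ corresponding to $w_z$ at $x=0$. Put $E(z)=\mathcal E(M(z))$ and $V(\xi)=E(\xi,0)$. The function $E$ is Lipschitz. It is constant along orbits, because the flow force is independent of $x$.

\begin{lemma}\label{ham}
We have $E(\xi,\zeta)\le V(\xi)-\zeta^2/4$. Moreover, $V'$ lies between $\gamma$ and $4\gamma$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{C1}, the map $M$ into $H^1(0,1)\times L^2(0,1)$ differs from $(\xi\phi,\zeta U\phi)$ by a map with Lipschitz constant $C\kappa$. By Rademacher's theorem it is differentiable almost everywhere. At such a point,
\[
J:=\int_0^1(w_\xi f_\zeta-w_\zeta f_\xi)\D p=1+O(\kappa)\in[\tfrac12,2],
\]
and \eqref{sym} gives $(w_x,f_x)=X_1M_\xi+X_2M_\zeta$. For a variation $(\dot w,\dot f)$, formula \eqref{energy} and the weak form of \eqref{hod} give
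\[
\dot{\mathcal E}=2\int_0^1(\A_2\dot w_p-fh_p\dot f)\D p-2w\dot w\big|_{p=1}=2\int_0^1(f_x\dot w-w_x\dot f)\D p .
\]
Hence $E_\xi=2JX_2$ and $E_\zeta=-2JX_1$ almost everywhere. Integrate along almost every line parallel to an axis, using \eqref{sign}. The resulting inequalities extend to every such line by continuity.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T1}}

Now $\kappa$ and $\rho$ are fixed. Put $\rho_1=\rho/2$ and $\sigma=3[s_+(r)-s]\in(0,3\varepsilon]$, where $\varepsilon$ is small in terms of $\omega_0$ and $\delta$.

Equilibria of $X$ correspond to streams with Bernoulli's constant $r$. So the only possible zeros of $\gamma$ are $0$ and
\[
\xi_-=\int_0^1U(H_--H)\phi\D p<0 .
\]

\subsection{Existence}

By \eqref{gamma} and Lemma \ref{ham}, $V$ strictly decreases on $[0,\rho)$, and $V(\xi)\le-c_1\xi^3/3$ there. So $V=-\sigma$ has a unique positive root $a$, and $a<\rho_1$.

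There is also $a'\in[-\rho_1,0)$ such that $V(a')=-\sigma$ and $\gamma>0$ on $(a',0)$. To see this, note that $\gamma>0$ just to the left of zero, since $\mu<0$. If $\gamma$ vanishes in $[-\rho_1,0)$, the zero is $\xi_-$, and $V(\xi_-)=3(s_--s_+)\le-\sigma$. Otherwise $\gamma(-\rho_1)>0$, and \eqref{gamma} gives $|\mu|>c_1\rho_1$. Then $\gamma(\xi)\ge(c_1\rho_1|\xi|-C_1\xi^2)^+$ on $[-\rho_1,0]$, so $V(-\rho_1)\le-c\rho_1^3<-\sigma$.

If $s=s_-$, then $\lambda_-^2-\lambda_+^2\le C\varepsilon^{1/3}$ by \eqref{cubic}. So $H_--H$ is a small solution of \eqref{hod}, and the first alternative occurs. Therefore $(a',0)$ is an equilibrium if and only if $s=s_-$.

The orbit starting at $(a,0)$ enters $\{\zeta<0\}$, where $\xi$ decreases. As long as $\zeta<0$, Lemma \ref{ham} gives $V(\xi)\ge-\sigma+\zeta^2/4$. Hence $a'<\xi<a$ and $\zeta^2\le4\sigma$, and the orbit stays in a compact part of the disc. Either it returns to the axis at a finite $x$, or $\xi$ converges as $x\to\infty$. In the latter case $\xi'\to0$ by uniform continuity, so $\zeta\to0$ and the limit is an equilibrium.

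In both cases the end-point lies on the axis and has $V=-\sigma$, so it is $(a',0)$. By reversibility, the orbit is periodic if $s>s_-$, and homoclinic to $(\xi_-,0)$ if $s=s_-$. The truncation is inactive along it. So $w_{(a,0)}$ gives an even unidirectional wave with the invariants $(r,s)$. By \eqref{sign}, $\eta'$ has the sign of $\zeta$. This proves existence and (II).

The height of the crest is $d_++w_{(a,0)}(0,1)$. By \eqref{C1} it is continuous and strictly increasing in $a$. Since $a$ is continuous and strictly decreasing in $s$, and tends to zero as $s\to s_+$, assertion (III) follows.

\subsection{Uniqueness}

Take any wave with the invariants $(r,s)$. If $\varepsilon(\omega_0,\delta)$ is small enough, Proposition \ref{small}(A) shows that it is unidirectional, that $|\nabla w|\le\kappa$, and that $|z(x)|\le\rho_1$ for all $x$. Thus $w=w_{z(0)}$, and $E=-\sigma$ on the closure of its orbit.

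This closure is compact and invariant. At a point of it where $\xi$ takes its largest value $\bar\xi$, we must have $\zeta=0$ and $\gamma(\bar\xi)\le0$, by \eqref{sign}. Also $\bar\xi\ne0$, since $V(\bar\xi)=-\sigma$. If $\bar\xi<0$, then $\gamma$ vanishes in $[\bar\xi,0)$, and so $\bar\xi\le\xi_-$. This is impossible, because $h\ge H_-$ by \eqref{above} and $h\not\equiv H_-$. Hence $\bar\xi=a$.

The field $X$ is transversal to the axis at $(a,0)$, and the orbit comes arbitrarily close to this point. So it crosses the axis at some $\xi>0$. There $V(\xi)=-\sigma$, that is, $\xi=a$. The wave is therefore a translate of the one constructed above, and Theorem \ref{T3} is proved.

\subsection{The Nearcritical Case}

The uniform convexity used for \eqref{cubic}, together with \eqref{gap}, shows the following. If $r-r_c$ is small in terms of $\omega_0$, then $r<r_0$ and $|\lambda_\pm^2-\lambda_c^2|\le C(r-r_c)^{1/2}\le\delta_0$. Hence $\lambda_+^2-\lambda_0^2\ge\delta_0$, and \eqref{dK} gives
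\[
s_+(r)-s_-(r)\le C(r-r_c)^{3/2}\le\varepsilon(\omega_0,\delta_0).
\]
So Theorem \ref{T3} covers every $s\in[s_-(r),s_+(r))$. By Theorem \ref{T2} there are no other waves. This proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T4}}

\subsection{Distributions of Types (i) and (iii)}

It suffices to find $r\in(r_c,r_0)$ and a level $y_1\in(d_-,d_+)$ that the free surface of no wave with this $r$ can meet. Indeed, $\hat\eta\ge d_+$ and $\Gamma$ is connected, so then $\check\eta\ge y_1$. Write $y_1=Y(\lambda_1)$ with $\lambda_1\in(\lambda_+,\lambda_-)$. By \eqref{lower}, every such wave has $3s\ge K(\lambda_1)>3s_-(r)$, and an interval of values of $s$ is omitted.

For type (i), take $y_1=2$, which lies in $(d_-,d_+)$ for large $r$. If $\Gamma$ met this level, Lemma \ref{len} with $\rho=1/2$ would give $\sqrt{3r-5}\le C(1+\omega_0)$. This is false for large $r$.

For type (iii) and $r<r_0$, we have $\hat\eta\le y_*<d_0$. So $W_\lambda\le0$ for $\lambda$ near $\lambda_0$, and hence $y\le H(\psi;\lambda_0)$ in $D$. The stream with $\lambda=\lambda_0$ has $u'(d_0)=0$. Therefore
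\[
1-\psi\le\omega_0(d_0-y)^2/2\qquad\text{for }0\le y\le d_0 .
\]
Take $y_1=d_0-4\rho>d(\lambda_c)$ with $\rho$ small, and then $r$ so close to $r_0$ that $y_*>d_+>d_0-\rho$. If $\Gamma$ met this level, Lemma \ref{len} would give $2\rho^{3/2}\le C\omega_0\rho^2$. This is false for small $\rho$.

\subsection{Distributions of Type (ii)}

Let $\epsilon_k\downarrow0$. Define $r_k<r_0$ by $\lambda_k=\lambda_+(r_k)=\epsilon_k^2$, and put $s_k=s_+(r_k)-\epsilon_k$. For large $k$ these are interior points of $\mathcal C_\omega$. Suppose that infinitely many of them represent waves. We show that the velocity on the bottom would then have to change sign.

Proposition \ref{small}(B) applies. Let $u$ be the stream with $\lambda=0$, so that $u'(d_0)>0$ and $|u_k-u|\le C\lambda_k$. Put
\[
\varphi_k=\psi_k-u_k,\qquad m_k=\sup_{D_k}|\varphi_k|,\qquad M_k=\|\varphi_k\|_{C^{1,\alpha}(\bar D_k)}\to0 .
\]
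We have $|\Delta\varphi_k|\le Cm_k$ in $D_k$ and $\varphi_k=0$ on the bottom. On $\Gamma_k$,
\begin{equation}\label{bc}
u_k(\eta_k)=1-\varphi_k,\qquad
\partial_n\varphi_k=\sqrt{3r_k-2\eta_k}-\frac{u_k'(\eta_k)}{\sqrt{1+\eta_k'^2}} .
\end{equation}
The first relation bounds $\eta_k-d_k$ by $\varphi_k$ in both $C^\alpha$ and $C^{1,\alpha}$. Since $u_k'(d_k)=\sqrt{3r_k-2d_k}$, the second gives $\|\partial_n\varphi_k\|_{C^\alpha}\le C(\|\varphi_k\|_{C^\alpha}+M_k^2)$. Schauder estimates and interpolation yield $M_k\le Cm_k$. By \eqref{s}, $\epsilon_k\le CM_k$. Hence $m_k>0$ and $\lambda_k/m_k\to0$.

After translations, a subsequence of $\varphi_k/m_k$ converges locally in $C^1$ to a bounded function $\varphi\not\equiv0$ on the strip $0\le y\le d_0$. Note that $u_k-u=o(m_k)$, and that $\omega$ is differentiable at $u(y)$ for almost all $y$. Passing to the limit in \eqref{eq} and \eqref{bc}, we obtain
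\[
\Delta\varphi+\omega'(u)\varphi=0,\qquad\varphi(x,0)=0,\qquad u'^2\varphi_y=(1+u'u'')\varphi\ \text{ for }y=d_0 .
\]
Moreover, $\varphi_y(x,0)=\lim(b_k-\lambda_k)/m_k\ge0$.

Expand $\varphi=\sum c_j(x)\chi_j(y)$ in the eigenfunctions of $-\chi''-\omega'(u)\chi=\nu\chi$ with these boundary conditions. The eigenvalues $\nu_j$ are simple, $\chi_j'(0)\ne0$, and $c_j''=\nu_jc_j$. Zero is not an eigenvalue. Indeed, for $\nu=0$ the solutions vanishing at $y=0$ are the multiples of $u'$, and $u'$ violates the condition at $d_0$ because $u'(d_0)\neq0$.

Since $\varphi$ is bounded, only the finitely many terms with $\nu_j<0$ are present. Thus $\varphi_y(x,0)$ is a non-negative trigonometric sum with zero mean, and so it vanishes identically. Its frequencies are distinct, so all $c_j$ vanish. This contradicts $\varphi\not\equiv0$ and completes the proof.

\end{document}
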